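\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\I{{\mathcal I}}
\newcommand\fa{{\mathfrak a}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\la{\lambda}
\newcommand\vt{\vartheta}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Degeneracy of scalar curvature invariants]{Degeneracy of scalar curvature invariants\\ in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Riemannian metric is $\I$-degenerate if it can be deformed non-trivially without changing any of its scalar polynomial curvature invariants. In the real-analytic category we find all such metrics, locally on an open dense set, in every signature $(p,q)$ with $p+q\ge3$. This decides whether the class constructed by Hervik, Haarr and Yamamoto is exhaustive: it is if $\min(p,q)\le2$, and it is not if $\min(p,q)\ge3$. The missing metrics are fibered over non-holonomic filtered manifolds. The proof extracts a rational weighted flag from the jets of the metric and uses a coframe adapted to it.
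\end{abstract}

\maketitle

\section*{Introduction}

A scalar curvature invariant of a pseudo-Riemannian metric $g$ is a linear combination of complete contractions of products of the tensors $R,\nabla R,\nabla^2R,\dots$ The metric is called $\I$-degenerate if it has a non-trivial deformation along which all these functions stay the same \cite{CHP}. Plane waves, whose invariants vanish, are the standard example. Throughout, $g$ has signature $(p,q)$ with $p\le q$ and $n=p+q\ge3$. We call $p$ the index.

In four-dimensional Lorentzian geometry the $\I$-degenerate metrics are the degenerate Kundt metrics \cite{CHP,CHPP}; see \cite{AW} for other dimensions. Our subject is the case of higher index. Hervik \cite{H} proved a pointwise criterion: a tensor that is not characterized by its invariants has a limit under a one-parameter group of boosts. He also showed that metrics of signature $(2,2)$ with vanishing invariants are Kundt or Walker. Hervik, Haarr and Yamamoto \cite{HHY} \emph{assumed} that the boost extends to a neighborhood, as a dilation of one coordinate system about each of its points, and derived a normal form. Their class contains all previously known $\I$-degenerate metrics. Whether it contains all $\I$-degenerate metrics was left open, and this is the problem we solve.

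To state the answer, take coordinates $u_1,\dots,u_k$, $v_1,\dots,v_k$, $y_1,\dots,y_{n-2k}$ with $k\ge1$, positive numbers $\la_1,\dots,\la_k$, and a coframe $\vt_1,\dots,\vt_k$ on the $u$-space such that
\begin{equation}\label{filt}
d\vt_l=\sum_{\la_i+\la_j\ge\la_l}c_{ij}^l(u)\,\vt_i\wedge\vt_j .
\end{equation}
Consider the metrics (repeated indices are summed)
\begin{equation}\label{NF}
g=2\vt_i\,(a_{ij}\,dv_j+A_{ij}\,\vt_j+B_{ia}\,dy_a)+h_{ab}(u,y)\,dy_a\,dy_b .
\end{equation}
Here $a_{ij},A_{ij},B_{ia}$ are polynomials in $v$ with coefficients depending on $(u,y)$. With $\deg v_i=\la_i$, they are required to satisfy
\begin{equation}\label{deg}
\deg a_{ij}\le\la_i-\la_j,\qquad \deg A_{ij}\le\la_i+\la_j,\qquad \deg B_{ia}\le\la_i ,
\end{equation}
a polynomial of negative degree being zero. References to \eqref{NF} always include \eqref{filt} and \eqref{deg}. The class of \cite{HHY} is the case $\vt_i=du_i$, and $p=1$ gives the degenerate Kundt metrics.

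We prove that every $\I$-degenerate metric has the form \eqref{NF} near each point of an open dense set, and that every metric \eqref{NF} is locally $\I$-degenerate (Theorem~\ref{main}). For $p\le2$ one can always take $\vt_i=du_i$. In every signature with $p\ge3$ there are $\I$-degenerate metrics for which this is impossible in any coordinates (Theorem~\ref{HHYthm}). Both metrics and deformations are real-analytic in this paper. Corollary~\ref{finite} covers arbitrary families of analytic metrics, but we make no claim about $C^\infty$ metrics.

Our argument resembles, and in its count of moduli follows, the scheme by which Kruglikov and Schneider \cite{KS} treated Einstein--Weyl structures, building on \cite{KL}. The action on jets is algebraic, so an object canonically attached to a generic jet depends rationally on it. The structure is then rewritten in an adapted coframe, and its moduli are counted by comparing dimensions. In \cite{KS} the canonical object is a frame. Here it is a weighted flag, selected by a variant of Kempf's minimization and Galois descent \cite{Ke}. The main new step bounds the derivative of this flag, and so replaces the assumption of \cite{HHY}.

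Section \ref{S1} constructs the flag, and Section \ref{S2} derives the normal form and its deformations. Section \ref{S3} shows that a metric without such a flag is rigid. Section \ref{S4} compares the result with \cite{HHY}. The invariant theory we need is collected in Appendix \ref{App}.

\section{Curvature jets and boost structures}\label{S1}

This section is coordinate-free in its conclusions. It gives a pointwise condition under which a boost extends to a neighborhood.

\subsection{Statement of the problem}\label{S1.1}

All objects are real-analytic. Let $G=O(p,q)$. The components of $(R,\dots,\nabla^mR)$ in an orthonormal frame at $x$ form a vector $\kappa_m(x)$ of a $G$-module $V_m$. By Weyl's theorem, the scalar curvature invariants of order $\le m$ are the $G$-invariant polynomials in $\kappa_m$. We use two classical facts.

\smallskip
(F1) The Taylor coefficients of $g$ in normal coordinates are universal polynomial tensor expressions in $g^{\pm1},\nabla^jR$ at the origin. Hence two germs are isometric if their vectors $\kappa_m$ lie in the same orbit for all $m$. Indeed, the elements of $G$ that match them form a decreasing chain of non-empty algebraic sets, and this chain stabilizes.

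\smallskip
(F2) The 1-jets at $x$ of local Killing fields $\xi$ are exactly the solutions in $T_xM\oplus\so(T_xM)$ of the linear system $(L_\xi\nabla^jR)(x)=0$, $j\ge0$. On a connected manifold the dimension $d(g)$ of the solution space is constant (\cite{No}; see \cite{Am,Me} for arbitrary signature). The Taylor coefficients of $\xi$ in normal coordinates are universal expressions, linear in the 1-jet and polynomial in $g^{\pm1},\nabla^jR$.

\smallskip
Two metrics on connected manifolds are \emph{related} if they are joined by a finite chain of such metrics in which neighbors have isometric open subsets. Thus related metrics are analytic continuations of one another. A metric $g$ on a connected manifold $M$ is \emph{$\I$-degenerate} if there is a family of metrics $g_\tau$ on $M$, analytic in $(x,\tau)$ for $\tau$ in an open interval $J\ni0$, such that
\begin{itemize}
\item $g_0=g$, and $I[g_\tau]=I[g]$ for every scalar curvature invariant $I$;
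\item $g_\tau$ is not related to $g$ for $\tau\ne0$.
\end{itemize}
This is the analytic version of the definition in \cite{CHP}. The second condition excludes deformations that merely move the domain inside a larger manifold.

Given a family $g_\tau$ on a connected coordinate domain $U$, consider the ring generated over $\mathbb Q$ by its components and all their partial derivatives along $U$. Its fraction field $\F$ is a countable field of meromorphic functions on $U\times J$. A point $(x,\tau)$ is \emph{generic} if no non-zero element of the ring vanishes there. Almost every point is generic. Evaluation at a generic point embeds $\F$ in $\R$, so an equation in $\F$ that holds at this point holds identically. A single metric is treated as a constant family.

\subsection{Weighted filtrations}\label{S1.2}

A basis $e_i$ of a real or complex vector space, together with real weights $\la_i$, defines a \emph{filtration}
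\[
w\Bigl(\sum c_ie_i\Bigr)=\min\{\la_i:c_i\ne0\},\qquad F^a=\{w\ge a\},\qquad |w|^2=\sum\la_i^2 .
\]
We say that the basis is adapted to $w$. Any two filtrations have a common adapted basis. Giving the dual basis the weights $-\la_i$ extends $w$ to all tensors. Contractions preserve $F^a$, and inserting a vector from $F^a$ into a tensor from $F^b$ gives a tensor from $F^{a+b}$. If $\la=\mathrm{diag}(\la_i)$, then a tensor $S$ lies in $F^0$ precisely when $t^\la S$ has a limit as $t\to+0$. The limit is zero precisely when $w(S)>0$.

A filtration of $T_xM$ is \emph{aligned} if $g$, $g^{-1}$ and all $\nabla^jR$ lie in $F^0$. The same word is used for the operator $\la$. The conditions on $g^{\pm1}$ say that the filtration is self-dual, that is, $(F^a)^\perp=F^{>-a}$.

A \emph{boost structure} is a field of aligned filtrations with constant weights, not all zero, such that
\begin{equation}\label{B}
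\nabla_XF^b\subset F^{\,b+\min(a,0)}\qquad\text{for all }X\in F^a\text{ and all }a,b .
\end{equation}
A \emph{boost structure over $\F$} is given by constant weights and a frame with components in $\F$ that satisfy these conditions identically in $(x,\tau)$.

\subsection{Extension of a boost}\label{S1.3}

We need the space of additive norms on a finite-dimensional vector space over $\C((s))$. Fix $\mu>0$. A basis $e_i$ with real weights $\la_i$ defines the norm
\[
\nu\Bigl(\sum c_ie_i\Bigr)=\min_i\,(\mu\,\mathrm{ord}_s\,c_i+\la_i),
\]
which extends to tensors as above. Any two such norms have a common adapted basis. The Euclidean distance between their weight vectors in this basis is a CAT(0) metric, and the midpoint is obtained by averaging the weights \cite{BT,Pa}. In particular, the midpoint of two distinct points of a sphere lies strictly inside it.

\begin{proposition}\label{extend}
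Let $T$ be a tensor field with components in $\F$. Suppose that at a generic point $T\ne0$, and that there is an aligned filtration $w$ at this point with $w(\nabla^jT)>0$ for all $j\ge0$. Then there is a boost structure over $\F$.
\end{proposition}

\begin{proof}
Let $(x,\tau)$ be the generic point, and write $g=g_\tau$, $V=T_xM\otimes\C$.

\emph{Step 1: a canonical flag.} For $\ve>0$ consider the filtrations of $V$ satisfying
\begin{equation}\label{constr}
g,\ g^{-1},\ \nabla^jR\in F^0,\qquad \nabla^jT\in F^{1-j\ve}\qquad(j\ge0).
\end{equation}
A large multiple of $w$ is one of them, because only finitely many of the numbers $1-j\ve$ are positive. There is one of least norm: take a minimizing sequence with unitary adapted bases and pass to a limit. It is unique, since averaging the weights of two minimizers in a common adapted basis preserves \eqref{constr}. Denote it by $w_\ve$. If $r$ is the valence of $T$, then $0\ne T\in F^1$ gives $|w_\ve|\ge1/r$.

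The components of the tensors in \eqref{constr} lie in $\F\subset\R$. By uniqueness, each subspace $F^a$ of $w_\ve$ is invariant under $\mathrm{Aut}(\C/\F)$, and so its reduced echelon basis has entries in $\F$. Hence $w_\ve$ has an adapted frame over $\F$. It thus extends to an analytic field of filtrations near $x$, for which \eqref{constr} holds identically.

\emph{Step 2: the derivative of the flag.} We claim that at $x$ this field satisfies
\begin{equation}\label{Beps}
\nabla_XF^b\subset F^{\,b+\min(a-\ve,0)}\qquad\text{for }X\in F^a .
\end{equation}
Let $\gamma(s)$ be the geodesic with $\dot\gamma(0)=X$, and trivialize tensors along $\gamma$ by parallel transport. Let $e_i(s)$ be the adapted frame along $\gamma$, with weights $\la_i$. Choose $\mu>\max(\ve-a,0)$ and define three norms on $V((s))$:
\begin{itemize}
\item $\nu_1$ has the basis $e_i(0)$ and the weights $\la_i$;
\item $\nu_2$ has the basis $e_i(s)$ and the weights $\la_i$;
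\item $\nu_0$ has either of these bases and zero weights.
\end{itemize}
Both $\nu_1$ and $\nu_2$ are at distance $|w_\ve|$ from $\nu_0$.

Let $S\in F^c$ be one of the conditions \eqref{constr}. It holds along $\gamma$, so $\nu_2(S(s))\ge c$. Next,
\[
S(s)=\sum_j\frac{s^j}{j!}\,\nabla^jS(X,\dots,X),
\]
and by \eqref{constr} the $j$-th coefficient lies in $F^{c-j\ve+ja}$. Hence also $\nu_1(S(s))\ge c$. It follows that the midpoint $\bar\nu$ of $\nu_1$ and $\nu_2$ satisfies $\bar\nu(S(s))\ge c$.

Take a basis $f_i$ adapted to $\nu_0$ and $\bar\nu$, and multiply its vectors by powers of $s$ so that $\nu_0(f_i)=0$. It is then a basis of the lattice $V[[s]]$. The vectors $f_i(0)$ with the weights $\bar\nu(f_i)$ define a filtration of $V$, whose norm is the distance from $\nu_0$ to $\bar\nu$. This filtration satisfies \eqref{constr}, because a component of $S(s)$ of weight less than $c$ has positive order in $s$. If $\nu_1\ne\nu_2$, its norm is less than $|w_\ve|$, which is impossible.

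Thus $\nu_1=\nu_2$. In particular $\nu_1(e_i(s))=\la_i$, and the coefficient of $s$ gives $w_\ve(\nabla_Xe_i)\ge\la_i-\mu$. Letting $\mu$ decrease to $\max(\ve-a,0)$ proves \eqref{Beps}.

\emph{Step 3: removing $\ve$.} Divide the weights of $w_\ve$ by $|w_\ve|$. The new filtration is aligned, and it satisfies \eqref{Beps} with $r\ve$ in place of $\ve$. Along a sequence $\ve\to0$ the ordered weights converge to a unit vector $(\la_i)$. Let $\tilde w_\ve$ be given by the adapted frame of $w_\ve$ with these limit weights.

Condition \eqref{B}, and alignment up to a fixed order $m$, require the vanishing of those connection coefficients and tensor components whose indices satisfy certain strict linear inequalities in the weights. There are finitely many such inequalities, and they persist under small perturbations. So $\tilde w_\ve$ satisfies these conditions at $x$ when $\ve$ is small.

Finally, the filtrations of $V$ with weights $(\la_i)$ form a flag variety. Those aligned up to order $m$ form a decreasing chain of Zariski closed subsets, which stabilizes. Hence for small $\ve$ the filtration $\tilde w_\ve$ is aligned to all orders at $x$. All the conditions are equations in $\F$, so they hold identically.
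\end{proof}

\section{The normal form and its deformations}\label{S2}

We now identify the metrics that carry a boost structure, and show that each of them has infinitely many moduli invisible to the invariants.

\subsection{The metric in an adapted coframe}\label{S2.1}

Given coordinates $(u,v,y)$ and a coframe \eqref{filt} with dual frame $Y_i$, extend the degree to tensor fields that are polynomial in $v$ by
\[
\deg v_i=\deg dv_i=\deg Y_i=\la_i,\qquad \deg\vt_i=\deg\partial_{v_i}=-\la_i .
\]
The forms $dy_a$, the fields $\partial_{y_a}$ and the functions of $(u,y)$ have degree $0$. Formulas \eqref{NF} and \eqref{deg} say exactly that $\deg g\le0$.

\begin{theorem}\label{normal}
A metric has a boost structure near a point if and only if it has the form \eqref{NF} near this point. For \eqref{NF}, a boost structure is given by the frame $(\partial_{v_i},\partial_{y_a},Y_i)$ with the weights $(\la_i,0,-\la_i)$.
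\end{theorem}

\begin{proof}
Let $\deg g\le0$. The determinant of $g$ in the above frame has degree $\le0$, so it does not depend on $v$. Cramer's rule gives $\deg g^{-1}\le0$. By \eqref{filt}, neither $d$ nor the Lie bracket raises degrees, and by Koszul's formula the same is true of $\nabla$. A tensor of degree $\le c$ lies in $F^{-c}$ at every point. Applied to $\nabla^jR$ this gives alignment, and applied to the derivatives of the frame it gives \eqref{B}.

Conversely, let a boost structure be given. The distribution $K=F^{>0}$ is null, of some rank $k\ge1$, with weights $\la_1,\dots,\la_k$, and $K^\perp=F^0$. By \eqref{B},
\[
[F^a,F^b]\subset F^{a+b}\qquad\text{for }a,b\le0 .
\]
So $F^0$ is integrable, and the $F^b$ with $b<0$ project to its local leaf space. This makes the leaf space a filtered manifold in the sense of Tanaka \cite{Ta}, with real weights. Choose coordinates $u_i$ on it, and an adapted coframe $\vt_i$ with weights $\la_i$. The bracket relations give \eqref{filt}.

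Let $\Sigma$ be an $(n-k)$-dimensional submanifold transversal to $K$, with coordinates $(u,y)$. Along $\Sigma$ choose an adapted frame $E_\alpha$ with weights $a_\alpha$, whose first $k$ vectors span $K$. By self-duality we can arrange that $\eta_{\alpha\beta}=g(E_\alpha,E_\beta)$ is constant and vanishes unless $a_\alpha+a_\beta=0$. The map $(\sigma,v)\mapsto\exp_\sigma(v_iE_i)$, $\sigma\in\Sigma$, defines coordinates $(u,v,y)$. Extend the frame by parallel transport along these geodesics. Let $\theta^\alpha$ be the dual coframe and $\omega^\alpha_\beta$ the connection forms. We claim that
\begin{equation}\label{bounds}
\deg\theta^\alpha\le a_\alpha,\qquad \deg\omega^\alpha_\beta\le a_\alpha-a_\beta .
\end{equation}

We use Cartan's method. The pullbacks of $\theta$ and $\omega$ by $(t,\sigma,v)\mapsto(\sigma,tv)$ are $v\,dt+\bar\theta$ and $\bar\omega$, where $\bar\theta,\bar\omega$ do not involve $dt$. The structure equations become
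\begin{equation}\label{ode}
\partial_t\bar\theta=dv+\bar\omega\,v,\qquad \partial_t\bar\omega=R_{(\sigma,tv)}(v,\bar\theta).
\end{equation}
The initial values are the restrictions of $\theta$ and $\omega$ to $\Sigma$. They satisfy \eqref{bounds}: for $\theta$ because the frame is adapted, and for $\omega$ by \eqref{B}.

The components of $R_{(\sigma,v)}$ are given by the series $\sum\nabla^jR_\sigma(v,\dots,v)/j!$. By alignment, a component of weight $b$ is a polynomial in $v$ of degree $\le b$. So for fixed $\sigma$ the linear system \eqref{ode} preserves the finite-dimensional space of polynomial forms that satisfy \eqref{bounds}. This proves \eqref{bounds}, and hence $g=\eta_{\alpha\beta}\theta^\alpha\theta^\beta$ has degree $\le0$.
\end{proof}

\subsection{Counting the deformations}\label{S2.2}

Let $g$ be a metric \eqref{NF}, and let $g'-g$ have negative degree. Then $g'^{-1}-g^{-1}$ and the difference of the two connections have negative degree as well. So do the differences of the curvature tensors and of all their derivatives. A function of negative degree vanishes, and therefore $g$ and $g'$ have the same scalar invariants.

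\begin{proposition}\label{deform}
A metric \eqref{NF} is $\I$-degenerate in a neighborhood of each point.
\end{proposition}

\begin{proof}
Since $n\ge3$, we have $n-k\ge2$. So there is a function $f(u,y)$ vanishing at the given point $x$ with $df\wedge\vt_1\ne0$ at $x$. For $c\in\R^N$ put
\[
g_c=g+(c_2f^2+\dots+c_{N+1}f^{N+1})\,\vt_1^2 .
\]
These metrics have the same invariants as $g$. The tensor $\nabla^{m-2}R(x)$ of $g_c$ depends only on $c_2,\dots,c_m$, and $c_m$ enters it through a non-zero constant multiple of $c_m\,df^{\otimes(m-2)}\otimes(df\wedge\vt_1)^{\otimes2}$. Hence, in a fixed frame, $c\mapsto\kappa_{N-1}(x)$ is an embedding of $\R^N$ in $V_{N-1}$.

All germs related to $g$ occur on countably many manifolds, by the Poincar\'e--Volterra argument. Indeed, start from one framed germ, and repeatedly either rotate the frame by an element of a countable dense subgroup of $G$, or move it along a geodesic to a rational point of its normal chart. This yields countably many germs. In the frame bundle of any metric related to $g$, the closure of the set of frames representing them is non-empty and open. So their normal charts cover every related germ.

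A frame bundle has dimension $D=n(n+1)/2$. Thus the set of all $c$ with $g_c$ related to $g$ has Hausdorff dimension at most $D$. For $N>D+1$ some line $\R c$ meets this set only at $0$, and $g_{\tau c}$ is the required deformation.
\end{proof}

\section{The equivalence problem}\label{S3}

An aligned filtration need not satisfy the hypothesis of Proposition \ref{extend}. We show that when it does not, the boost is realized by a Killing field. Following such fields leads to a point with a closed curvature orbit, where the invariants can be used.

\subsection{Limits and Killing fields}\label{S3.1}

The alternative below rests on the fact that $d(g)$ cannot drop in a limit of metrics, as observed by Geroch \cite{Ge}.

\begin{proposition}\label{alt}
Let $(x,\tau)$ be generic. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a boost structure over $\F$.
\item[(ii)] There is a germ $(\hat g,z)$ related to $g_\tau$ such that, for all large $m$, the orbit $G\kappa_m(z)$ is closed and lies in the closure of $G\kappa_m(x)$.
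\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=g_\tau$ and assume that (i) fails. A finite part of the linear system in (F2) has rank $\varrho=n(n+1)/2-d(g)$ at $x$. Its $\varrho$-th exterior power consists of finitely many tensors, polynomial in $g^{\pm1},\nabla^jR$. Let $T$ be one of them with $T(x)\ne0$. The same formula defines $T[g']$ for every metric $g'$, and
\begin{equation}\label{jump}
T[g']\not\equiv0\ \Longrightarrow\ d(g')\le d(g).
\end{equation}

Define a \emph{center} to be a germ $(\hat g,z)$ related to $g$, together with an abelian $\R$-diagonalizable subalgebra $\fa$ of its isotropy algebra, with the following property. For some $\rho\in\fa$, the sum of the positive eigenspaces of $\rho$, viewed in normal coordinates at $z$, contains points $x'$ arbitrarily close to $z$ at which $\hat g$ is isometric to the germ $(g,x)$. The germ $(g,x)$ with $\fa=0$ is a center. Choose a center with $\dim\fa$ maximal. Clearly $\kappa_m(z)$ lies in the closure of $G\kappa_m(x)$.

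By Lemma \ref{closed} it remains to show that every aligned $\R$-diagonalizable $\la\in\so(T_z)$ commuting with $\fa$ belongs to $\fa$. Suppose $\la\notin\fa$. Adding a large multiple of $\rho$ to $\la$ preserves these properties, because $\rho$ annihilates all $\nabla^j R(z)$. So we may assume that the points $x'$ lie in the sum $K$ of the positive eigenspaces of $\la$.

\emph{The limit metric.} Use normal coordinates $\zeta_i$ at $z$ that diagonalize $\la$, and let $\hat g_t$ be the push-forward of $\hat g$ by the linear map $t^\la$, $0<t\le1$. By (F1), all Taylor coefficients of $\hat g$ lie in $F^0$. So the series of $\hat g_t$ are majorized by that of $\hat g$. On a fixed small polydisc $\Delta$ they converge with all derivatives, as $t\to0$, to a metric $\hat g_0$ invariant under $t^\la$. In particular $\hat g$ continues to $\bigcup_tt^{-\la}\Delta$, which is a neighborhood of $K$.

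For every tensor $S$ built polynomially from the metric and its curvature,
\[
t^\la\cdot S[\hat g](x')=S[\hat g_t](t^\la x')\longrightarrow S[\hat g_0](0).
\]
Hence $\la$ defines an aligned filtration at $x'$, and thereby at $x$. If $T[\hat g_0]\equiv0$, then all $\nabla^jT(x)$ have positive weight, and Proposition \ref{extend} gives (i). So $T[\hat g_0]\not\equiv0$, and $d(\hat g_0)\le d(g)$ by \eqref{jump}.

\emph{A Killing field.} Let $\mathfrak k$ be the space of 1-jets of Killing fields of $\hat g$ at $z$. It has dimension $d(g)$. The limit of the subspaces $t^\la\mathfrak k$ is the space of leading terms of elements of $\mathfrak k$. By (F2) it consists of 1-jets of Killing fields of $\hat g_0$, and by dimension it contains all of them. One of these fields is the linear field $\la$. Hence, again by (F2), $\hat g$ has a Killing field
\[
\xi=\sum\la_l\zeta_l\,\partial_{\zeta_l}+(\text{terms of positive weight}).
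\]
Its series also converges near $K$. The algebra $\fa$ acts diagonalizably on $\mathfrak k$ and commutes with $\la$. Replacing $\xi$ by its $\fa$-invariant component, we get $[\fa,\xi]=0$.

The monomial $\zeta^\alpha\partial_{\zeta_l}$ has weight $\la_l-\sum\alpha_i\la_i$. So $\xi$ is tangent to $K$, and on $K$ its $l$-th component is $\la_l\zeta_l$ plus a polynomial in the coordinates of smaller weight. Thus $\xi$ has a unique zero $z'$ in $K$, and its backward flow takes every point of $K$ to $z'$. The linear part of $\xi$ at $z'$ is $\la$ plus an operator that strictly raises weights, so it is conjugate to $\la$. By uniqueness of the zero, $\fa$ vanishes at $z'$.

Therefore $\fa\oplus\R\xi$ is an abelian $\R$-diagonalizable subalgebra of the isotropy algebra at $z'$. In normal coordinates at $z'$ the field $\xi$ is linear, so the backward trajectory of $x'$ eventually lies in the sum of its positive eigenspaces. We have found a center with a larger algebra, a contradiction.
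\end{proof}

\subsection{Classification}\label{S3.2}

Combining the preceding results gives the main theorem.

\begin{theorem}\label{main}
Let $g$ be a real-analytic metric of any signature on a connected manifold of dimension $n\ge3$. If $g$ is $\I$-degenerate, then it has the form \eqref{NF} near each point of an open dense subset. Conversely, a metric \eqref{NF} is $\I$-degenerate near each point.
\end{theorem}

\begin{proof}
The converse is Proposition \ref{deform}. Let $g_\tau$ be a deformation as in \S\ref{S1.1}, and let $U$ be a connected coordinate domain. By Fubini's theorem we can choose $x\in U$ and $\tau_1\ne0$ such that $x$ is generic for the single metric $g$ and $(x,\tau_1)$ is generic for the family. Apply Proposition \ref{alt} in both situations.

Suppose that (ii) holds in both, with germs $(\hat g,z)$ and $(\hat g_1,z_1)$. The continuous curve $\tau\mapsto\kappa_m(x)[g_\tau]$ has constant invariants. By (A2) and (A3) of the appendix, the closed orbit in the closure of its orbit does not depend on $\tau$. So $G\kappa_m(z)=G\kappa_m(z_1)$ for all large $m$. By (F1) the two germs are isometric. Then $g_{\tau_1}$ is related to $g$, a contradiction.

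So (i) holds for $g$ or for the family. In the first case $g$ has a boost structure on an open dense subset of $U$. In the second case write the Pl\"ucker coordinates of each $F^a$ as analytic functions on $U\times J$, and cancel the highest power of $\tau$ that divides them all. They do not all vanish identically on $U\times\{0\}$. So the flag extends analytically to $\tau=0$ over an open dense subset of $U$, and by continuity it is a boost structure for $g$. Now apply Theorem \ref{normal}.
\end{proof}

No continuity in a parameter is needed for the following variant.

\begin{corollary}\label{finite}
In any set of analytic metrics of one signature on a connected manifold with the same scalar invariants, those that nowhere have the form \eqref{NF} fall into finitely many classes of related metrics.
\end{corollary}

\begin{proof}
Otherwise take a sequence of pairwise unrelated such metrics and a point generic for all of them. Proposition \ref{alt} gives germs at points $z_1,z_2,\dots$ with the same invariants and with closed orbits in high orders. By (A3) and the chain argument of (F1), their full curvature jets are conjugate under $O(n,\C)$.

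Choose $m$ so that $\kappa_m(z_1)$ has the same stabilizer in $O(n,\C)$ as the full jet. Then, within this complex orbit, $\kappa_m$ determines the full jet. By (A3), two of the vectors $\kappa_m(z_i)$ lie in one $G$-orbit. The corresponding germs are isometric, a contradiction.
\end{proof}

\section{Some particular signatures}\label{S4}

The class of \cite{HHY} consists of the metrics \eqref{NF} with $\vt_i=du_i$. By Theorem \ref{normal}, each of them has a boost structure in which every distribution $F^a$ is integrable. We now determine when this class is sufficient.

\medskip

{\bf 1.} Let $p\le2$, so that $k\le2$. If $k=1$, then $\vt_1$ is proportional to $du_1$. If $k=2$ and $\la_1\le\la_2$, choose the coordinates so that $\vt_2$ is proportional to $du_2$, which is possible on a surface. In both cases, replacing $\vt_i$ by $du_i$ does not change the filtration by degree. So every metric \eqref{NF} of index at most $2$ belongs to the class of \cite{HHY}.

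\medskip

{\bf 2.} Let the signature be $(2,2)$. If $k=1$, then by \eqref{B} the null line field $K$ is parallel along $K^\perp$, which is the Kundt condition. If $k=2$, take an adapted frame $e_1,e_2$ of $K=K^\perp$ with $\la_1\le\la_2$. Every vector $X$ lies in $F^{-\la_2}$, so $\nabla_Xe_2\in F^0=K$. Then $\nabla_Xe_1$ is orthogonal to $e_1$ and $e_2$, so $K$ is parallel, which is the Walker condition. Thus the dichotomy ``Kundt or Walker'', proved in \cite{H} for vanishing invariants, holds generically for all analytic $\I$-degenerate metrics of this signature.

\medskip

{\bf 3.} On $\R^6$ put $\vt_1=du_1$, $\vt_2=du_2$, $\vt_3=du_3-u_1\,du_2$, and
\begin{equation}\label{ex}
g=2\sum_{i=1}^3\vt_i\,dv_i+Q,\qquad
Q=u_1v_1^2\,\vt_1^2+u_2v_2^2\,\vt_2^2+(v_1^2+v_2^2)^2\,\vt_3^2 .
\end{equation}
This metric has signature $(3,3)$ and is of the form \eqref{NF} with $\la=(1,1,2)$. Denote its boost structure by $w_0$, and let $K=\langle\partial_{v_1},\partial_{v_2},\partial_{v_3}\rangle$.

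In the fiber coordinates $\pi=(v_1,\,v_2-u_1v_3,\,v_3)$ we have $g=2du_j\,d\pi_j+P_{ij}\,du_i\,du_j$, where $P=Q+2v_3\,du_1du_2$. Hence
\[
\nabla_{\partial_{\pi_l}}\partial_{\pi_j}=0,\qquad
\nabla_{\partial_{\pi_l}}\partial_{u_i}=\nabla_{\partial_{u_i}}\partial_{\pi_l}=\tfrac12\,(\partial_{\pi_l}P_{ij})\,\partial_{\pi_j}.
\]
So $K$ is parallel, and $g(R(X,Y)X',Z)=\frac12(\partial_X\partial_{X'}Q)(Y,Z)$ for $X,X'\in K$. Two consequences follow. First, the Ricci operator has the eigenvalues $u_1,u_2,0$ on $K$ and on $TM/K$. Second, for $X=\sum X_i\partial_{v_i}$,
\begin{equation}\label{quartic}
g\bigl((\nabla^2_{X,X}R)(X,Y)X,Y\bigr)=12\,(X_1^2+X_2^2)^2\,\vt_3(Y)^2 .
\end{equation}

Let $w\ne0$ be any aligned filtration at a point where $u_1,u_2,0$ are distinct. From here on $F^a$ refers to $w$. Take a basis adapted to both $w_0$ and $w$. It contains a multiple $E_3$ of $\partial_{v_3}$, two further vectors $E_1,E_2\in K$, and exactly one vector $Y$ with $\vt_3(Y)\ne0$. Put $\mu_i=w(E_i)$. By self-duality the weights of $w$ are $\pm\mu_1,\pm\mu_2,\pm\mu_3$, and $w(Y)=-\mu_3$.

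The differentials of the traces of powers of the Ricci operator lie in $F^0$. Hence so do $du_1,du_2$ and their metric duals $\partial_{v_1},\partial_{v_2}$. This gives $\mu_1,\mu_2\ge0$. Next, \eqref{quartic} is non-zero for $X=E_1$ and for $X=E_2$. Since $\nabla^2R\in F^0$, this gives $4\mu_i-2\mu_3\le0$ for $i=1,2$. Therefore $\mu_3>\mu_1,\mu_2\ge0$, and
\[
F^{>-\mu_3}=E_3^\perp=\ker\vt_3 .
\]
This distribution is nowhere integrable. So \eqref{ex} does not belong to the class of \cite{HHY} on any open set.

\medskip

{\bf 4.} For $3\le p\le q$, take the product of \eqref{ex} with $p-3$ surfaces $-dt_a^2+t_a^4\,ds_a^2$, $t_a>0$, and with the Euclidean space $\R^{q-p}$. It has signature $(p,q)$ and is of the form \eqref{NF}. The new non-zero Ricci eigenvalues are $2/t_a^2$.

Consider an aligned filtration at a point where $0$, $u_1$, $u_2$ and the numbers $2/t_a^2$ are distinct. As before, $du_1,du_2,dt_a\in F^0$. The filtration induces a self-dual filtration on $K^\perp/K$. There $F^0$ contains the maximal negative definite subspace spanned by the $\partial_{t_a}$. The null subspace $F^{>0}$ is orthogonal to it, and hence is zero. So all weights on $K^\perp/K$ vanish, and the argument of item 3 applies unchanged.

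\medskip

Together with Theorem \ref{main}, these observations prove the following.

\begin{theorem}\label{HHYthm}
If $p\le2$, every analytic $\I$-degenerate metric of signature $(p,q)$ belongs to the class of Hervik, Haarr and Yamamoto near each point of an open dense set. For all $3\le p\le q$ there is an analytic $\I$-degenerate metric of signature $(p,q)$ that does not belong to this class on any open set.
\end{theorem}

\appendix
\section{Closed orbits of the orthogonal group}\label{App}

A choice of Cartan decomposition $\so(p,q)=\mathfrak c\oplus\mathfrak p$ equips each $V_m$ with a Euclidean norm for which $\mathfrak c$ acts by skew and $\mathfrak p$ by symmetric operators. We use the following results.

\smallskip
(A1) If a vector is a critical point of the norm on its $G$-orbit, then this orbit is closed \cite{RS}.

(A2) The closure of each orbit contains exactly one closed orbit. The set of closed orbits, with the resulting quotient topology, is Hausdorff \cite{Lu,RS}.

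(A3) The $O(n,\C)$-orbit of a real vector with closed $G$-orbit is closed \cite{Bi}, and invariant polynomials separate closed complex orbits. The real points of a complex orbit form finitely many $G$-orbits \cite{BH}. In particular, only finitely many closed $G$-orbits have given invariants.

\begin{lemma}\label{closed}
Let $\fa\subset\so(p,q)$ be an abelian $\R$-diagonalizable subalgebra annihilating $\kappa_m=\kappa_m(z)$ for all $m$. Suppose that every aligned $\R$-diagonalizable element of $\so(p,q)$ commuting with $\fa$ lies in $\fa$. Then $G\kappa_m$ is closed for all large $m$.
\end{lemma}

\begin{proof}
Choose the Cartan decomposition so that $\fa\subset\mathfrak p$. Let $\mathfrak m\subset\mathfrak p$ consist of the elements that commute with $\fa$ and are orthogonal to it. An element $\la\in\mathfrak m$ is aligned up to order $m$ if and only if $|t^\la\kappa_m|\le|\kappa_m|$ for $0<t\le1$. So the unit vectors of $\mathfrak m$ aligned up to order $m$ form a decreasing chain of compact sets. Its intersection is empty, hence its members are empty for large $m$.

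For such $m$ the function $\la\mapsto|e^\la\kappa_m|^2$ on $\mathfrak m$ is convex and unbounded on every ray from the origin. It is therefore proper, and it attains its minimum at some $\la_0$. Put $\kappa'=e^{\la_0}\kappa_m$. By the polar decomposition of the centralizer of $\fa$ in $G$, the vector $\kappa'$ has the least norm in its orbit under this centralizer.

If $\beta\in\so(p,q)$ has non-zero weight with respect to $\fa$, then $\beta\kappa'$ is orthogonal to $\kappa'$, because the two vectors lie in different weight spaces. So $\kappa'$ is a critical point of the norm on $G\kappa_m$, and (A1) applies.
\end{proof}

\end{document}
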